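\documentclass[aps,prd,preprint]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\cV}{{\cal V}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cU}{{\cal U}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cE}{{\cal E}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{A shear counterterm and the regular crossing of the anisotropic
singularities of scalar-tensor gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the anisotropic singularity at a simple zero of $F(\phi)$ in the
theories
$$
S=\int d^4x\sqrt{-g}\left\{F(\phi)R-\partial_a\phi\partial^a\phi-2V(\phi)\right\}
$$
can be removed, for arbitrarily large shear, by a smooth covariant counterterm
with an auxiliary tensor field. The counterterm preserves all isotropic
solutions, keeps the homogeneous equations of second order, and has no effect
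outside a layer of width of order $\epsilon$ around $F=0$. Every anisotropic
Bianchi I solution that reaches $F=0$ in finite time is continued smoothly to
the other side if $\epsilon$ is small. As $\epsilon\to0$, these solutions, and an
open set of solutions of each diagonal Bianchi class A model, converge to the
continuation proposed by Bars, Chen, Steinhardt and Turok. Linear inhomogeneous
perturbations of the flat isotropic solutions also cross $F=0$, with an
amplification that is at most polynomial in the wave number, uniformly in
$\epsilon$.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{PRD}, a model of quintessence was built on the isotropic solutions of
\begin{equation}
\label{act}
S=\int d^4x\sqrt{-g}\left\{F(\phi)R-\partial_a\phi\partial^a\phi-2V(\phi)\right\},
\end{equation}
with $F=1-\phi^2/6$ and a quartic potential. Some of these solutions pass
smoothly from $F>0$ to $F<0$. Anisotropic solutions cannot do so: their shear
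diverges at $F=0$, and so does their curvature. This was found by Starobinsky
\cite{Starobinsky} and later extended to general couplings
\cite{Futamase,PRD2,Figueiro}. A second singularity, which affects the isotropic
solutions as well, lies at the zeros of
\begin{equation}
F_1=F+\tfrac32F'^2 .
\end{equation}
It does not occur for the conformal coupling, and we shall not consider it.

Gunzig and Saa \cite{GS} observed that the addition of
$\alpha C_{abcd}C^{abcd}$ to (\ref{act}) makes the Bianchi I equations regular
at $F=0$ without changing the isotropic solutions. Their statement is local. It
does not tell which of the singular solutions get across, or what becomes of
them when $\alpha$ is small. The equations are also raised to fourth order. The
new spin-2 mode has a squared mass proportional to $F/\alpha$ \cite{Stelle}, so
it is a tachyon on one side of $F=0$ for either sign of $\alpha$.

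Later work continued the singular solutions without changing the action. Bars,
Chen, Steinhardt and Turok \cite{BCST} joined anisotropic solutions across $F=0$
by matching conserved charges, and a related prescription was given in
\cite{Kam}. The Weyl invariants still diverge on such solutions \cite{CCK}.
General matching rules at Kasner-like singularities were classified in
\cite{LLV}, without reference to a particular action.

We construct here a different counterterm, which acts only in a layer of width
of order $\epsilon$ around $F=0$. Like that of \cite{GS}, it is covariant and
preserves all isotropic solutions. For arbitrary smooth $V$, and at any simple
zero of a smooth $F$, we prove three further properties.
\begin{enumerate}
\item For fixed $\epsilon$, Bianchi I solutions of arbitrarily large shear cross
the layer smoothly, with an estimate that does not depend on the shear. Every
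anisotropic Bianchi I solution of (\ref{act}) that reaches $F=0$ in finite time
is covered once $\epsilon$ is small.
\item The limit $\epsilon\to0$ exists, also for open sets of spatially curved
solutions. It gives the rule of \cite{BCST}, which is thus obtained from smooth
solutions of a local action. The isotropic crossing is stable uniformly in
$\epsilon$.
\item All linear inhomogeneous modes of the flat isotropic solutions cross
regularly, again with bounds uniform in $\epsilon$.
\end{enumerate}

Section \ref{sec2} describes the singularity, and Section \ref{sec3} introduces
the counterterm. The three properties are proved in Sections \ref{sec4},
\ref{sec5} and \ref{sec6}. The last section discusses what remains open. We use
Planck units, and $C$ denotes positive constants independent of $\epsilon$.

\section{The singularity}
\label{sec2}

Let $F(\phi_0)=0$ and $F'(\phi_0)\neq0$. Near $\phi_0$ we use the field
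coordinate
\begin{equation}
y=F\exp\int_{\phi_0}^{\phi}\frac{F'}{F}
\left(\sqrt{1+\frac{2F}{3F'^2}}-1\right)d\phi .
\end{equation}
It is smooth, $y/F\to1$ at $\phi_0$, and $(y'/y)^2=2F_1/3F^2$. For the conformal
coupling, $y=4(\sqrt6-|\phi|)/(\sqrt6+|\phi|)$.

Consider a homogeneous field $\phi$ and a diagonal Bianchi class A metric
\begin{equation}
\label{metric}
ds^2=a^2\Big(-\tilde N^2d\tau^2+\sum_ie^{2\beta_i}(\omega^i)^2\Big),
\qquad\sum_i\beta_i=0,
\end{equation}
where $d\omega^1=-\nu_1\,\omega^2\wedge\omega^3$ and cyclically. The spatial
scalar curvature is $\cR/a^2$, with
\begin{equation}
\cR=-\frac12\sum_i\nu_i^2e^{4\beta_i}+\sum_{i<j}\nu_i\nu_je^{2\beta_i+2\beta_j}.
\end{equation}
Bianchi I corresponds to $\nu_i=0$. For any covariant action this ansatz may be
substituted before varying \cite{FT}. Indeed, it is the general configuration
invariant under the Bianchi group and under the simultaneous reversal of two of
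the $\omega^i$. The field equations inherit these symmetries, and the vector
field in the boundary term has no spatial part.

Define
\begin{equation}
v=a\sqrt{F/y},\qquad u=yv,\qquad\rho=uv=a^2F,\qquad\cV(y)=(y/F)^2V .
\end{equation}
For the conformal coupling, $u$ and $v$ are null coordinates in the plane of
fields used in \cite{BCST}. We have the identity
\begin{equation}
-6Fa_\tau^2-6aa_\tau F_\tau+a^2\phi_\tau^2
=-\frac{3\rho_\tau^2}{2\rho}+\frac{3\rho\,y_\tau^2}{2y^2}=-6u_\tau v_\tau ,
\end{equation}
and the shear contributes $\rho\beta_\tau^2/\tilde N$ to the Lagrangian. In terms
of the momentum $\Pi=(\Pi_1,\Pi_2,\Pi_3)$ of $\beta$, with $\sum\Pi_i=0$, the
action (\ref{act}) therefore reduces to
\begin{equation}
\label{L}
L=-\frac{6u_\tau v_\tau}{\tilde N}+\Pi\cdot\beta_\tau-\tilde N\cU,\qquad
\cU=\frac{W\Pi^2}{4\rho}-\rho\cR+2v^4\cV ,
\end{equation}
with $W=1$. We keep a general function $W(y)$, since this is all that the
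counterterm will change. For $\tilde N=1$ the equations are
\begin{equation}
\label{eom}
6u_{\tau\tau}=\partial_v\cU,\quad6v_{\tau\tau}=\partial_u\cU,\quad
6u_\tau v_\tau=\cU,\quad\beta_\tau=\frac{W\Pi}{2\rho},\quad
\Pi_\tau=\rho\,\partial_\beta\cR ,
\end{equation}
where the gradient is taken in the plane $\sum\beta_i=0$. Set
\begin{equation}
c=\rho_\tau,\qquad J=v^2y_\tau=vu_\tau-uv_\tau,\qquad b=\Pi^2/6 .
\end{equation}
The three terms of $\cU$ are homogeneous in $(u,v)$, of degrees $-2$, $2$ and
$4$, and $c^2-J^2=4\rho u_\tau v_\tau$. Hence
\begin{equation}
\label{con}
c_\tau=2v^4\cV-\tfrac23\rho\cR,\qquad
c^2=J^2+bW-\tfrac23\rho^2\cR+\tfrac43\rho v^4\cV .
\end{equation}
Where $J\neq0$ we can use $y$ as time:
\begin{equation}
\label{ysys}
\begin{aligned}
\frac{dc}{dy}&=\frac{2v^6\cV-\frac23yv^4\cR}{J},&\qquad
\frac{d\Pi}{dy}&=\frac{yv^4\partial_\beta\cR}{J},\\
\frac{d\ln v^2}{dy}&=\frac1y\left(\frac cJ-1\right),&
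\frac{d\beta}{dy}&=\frac{W\Pi}{2yJ},
\end{aligned}
\end{equation}
with $J$ given by the constraint in (\ref{con}). Conversely, (\ref{ysys})
implies (\ref{eom}). The equation for $c$ and the derivative of the constraint
are two linear combinations of the equations for $u$ and $v$, and their
determinant is a nonzero multiple of $J$.

A dot will denote the derivative with respect to the proper time $t$, so that
$\dot y=J/av^2$. For $W=1$ the shear is $\dot\beta=\Pi/2a^3F$. Its pole is the
anisotropic singularity. The approach to it is always of Kasner type, whatever
the potential.

\begin{lemma}
Let a Bianchi I solution of (\ref{act}) with $\Pi\neq0$ satisfy $\phi\to\phi_0$
in finite proper time. Then $c=c_0+O(|y|)$ with $c_0^2>b$. Moreover, with
$s=\sqrt{1-b/c_0^2}$, we have $J\to sc_0$, and the quantities
\begin{equation}
\label{kasner}
\ln v^2-\Big(\frac1s-1\Big)\ln|y|,\qquad\beta-\frac{\Pi}{2sc_0}\ln|y|
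\end{equation}
have finite limits.
\end{lemma}

\begin{proof}
Here $\Pi$ is constant, and $y\neq0$ before the final time. The equations are
invariant under $u\to-u$, $\Pi\to-\Pi$, $\cV(y)\to-\cV(-y)$, so we may take
$y>0$. From (\ref{con}),
\begin{equation}
(c\rho^{-3/2})_\tau=-\tfrac32\rho^{-5/2}(J^2+b).
\end{equation}
Now $\int|J|\rho^{-1}d\tau=\int|d\ln y|$ diverges, while
$\int\rho^{1/2}d\tau=\int\sqrt F\,dt$ converges. By the Cauchy--Schwarz
inequality, $\int J^2\rho^{-5/2}d\tau$ diverges. Thus $c<0$ eventually, and
$T=-\ln\rho$ is an increasing time variable.

Put $x=J/c$ and $\Xi=\rho v^4=\rho^3/y^2$. Then
\begin{equation}
\frac{d\ln y}{dT}=-x,\qquad\frac{d\ln|c|}{dT}=-\frac{2\Xi\cV}{c^2},\qquad
\frac{4\Xi\cV}{3c^2}=1-x^2-\frac b{c^2},
\end{equation}
and consequently
\begin{equation}
\frac{d}{dT}\ln\big(\Xi|c|^{-2/3}\big)=-1-(1-x)^2-\frac b{c^2}\le-1 .
\end{equation}
So $\Xi\le C|c|^{2/3}e^{-T}$. The constraint gives $b\le c^2+C|c|^{2/3}$, which
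bounds $|c|$ away from zero. It follows that $\Xi/c^2=O(e^{-T})$ and that $x$ is
bounded. Since $y\to0$, we must have $T\to\infty$, and $c=c_0+O(e^{-T})$ with
$c_0\ne0$.

By (\ref{eom}), $J_\tau=\frac23v^4(2\cV-y\cV_y)$, so $dJ/dT=O(e^{-T})$. Hence
$x=s+O(e^{-T})$ for some $s$ with $s^2=1-b/c_0^2$. Then $\ln y+sT$ converges, and
$y\to0$ forces $s>0$. In particular $e^{-T}=O(y^{1/s})=O(y)$. The limits
(\ref{kasner}) follow from $v^2=e^{-T}/y$ and $d\beta/dT=-\Pi/2c$.
\end{proof}

\section{The counterterm}
\label{sec3}

Terms built from the geometry of a preferred slicing have been much studied.
The square of the acceleration of the normal was added to Ho\v rava gravity by
Blas, Pujol\`as and Sibiryakov \cite{BPS}, and general theories based on the
slices of constant $\phi$ were formulated by Gao \cite{Gao}. Closest to our
purpose, Sakakihara, Yoshida, Takahashi and Quintin \cite{SYTQ} used auxiliary
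scalars to bound the expansion and the shear in Einstein gravity, and obtained a
nonsingular Bianchi I universe. Our problem is different, since the coefficient
of $R$ vanishes and the isotropic dynamics may not be altered.

Let $X=-\partial_a\phi\partial^a\phi$. Where $X>0$, let $n^a$ be the future unit
normal to the slices of constant $\phi$, $\sigma_{ab}$ its shear, and
$A_a=n^b\nabla_bn_a$ its acceleration. The action (\ref{act}) contains the term
$F\sigma_{ab}\sigma^{ab}$. A continuous correction to its coefficient, supported
near $F=0$, cannot help, because the corrected coefficient still changes sign and
so has a zero. We shall make the coefficient change sign through a pole instead.
With an auxiliary field, this can be done by a smooth action.

Fix smooth even functions $f(\xi)$ and $\lambda(\xi)$, both nonincreasing in
$|\xi|$, such that
\begin{equation}
f(0)=1,\quad f=0\ \text{for}\ |\xi|\ge1;\qquad
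\lambda=2\ \text{for}\ |\xi|\le1,\quad\lambda=0\ \text{for}\ |\xi|\ge2 .
\end{equation}
From now on $f$ and $\lambda$ are evaluated at $\xi=y/\epsilon$ and extended by
zero to the other values of $\phi$. Put $\kappa=\epsilon fF/y$. Let $\theta$ be a
smooth function equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. With a
symmetric tensor $\chi_{ab}$, the new action is
\begin{equation}
\label{act1}
S_\epsilon=S+\int d^4x\sqrt{-g}\left\{\theta(X/\epsilon)
\left[2\kappa\,\chi^{ab}\sigma_{ab}+2\lambda F A_aA^a\right]
-F\chi^{ab}\chi_{ab}\right\}.
\end{equation}
If $F$ has several simple zeros, one such layer is placed at each of them. The
factor $\theta$ serves only to make the Lagrangian smooth on all configurations.
It will equal one wherever it matters below. The term with $\lambda$ plays no
role before Section \ref{sec6}.

Three properties are immediate.
\begin{enumerate}
\item[(a)] The counterterm is quadratic in $(\chi,\sigma,A)$. Hence every
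homogeneous and isotropic solution of (\ref{act}), of any spatial curvature,
solves (\ref{act1}) with $\chi=0$.
\item[(b)] Outside $|y|\le2\epsilon$ the equation for $\chi$ gives $\chi=0$, and
the remaining equations are exactly those of (\ref{act}).
\item[(c)] In the slicing by $\phi$ we have $A_i=\partial_i\ln N$, where $N$ is
the lapse. The counterterm then contains no time derivatives other than the first
derivative of the spatial metric.
\end{enumerate}

The components of $\chi$ that are not spatial and traceless obey $F\chi=0$, so
they vanish by continuity on solutions that cross $F=0$ transversally. For the
metric (\ref{metric}) and $\theta=1$, the others enter through
\begin{equation}
\label{mix}
F\sigma^2+2\kappa\,\chi\cdot\sigma-F\chi^2,\qquad\sigma=\dot\beta .
\end{equation}
This quadratic form has determinant $-(F^2+\kappa^2)$ in each component, which
does not vanish at $F=0$. The relations $\Pi=2a^3(F\sigma+\kappa\chi)$ and
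$\kappa\sigma=F\chi$ have the unique, smooth solution
\begin{equation}
\label{sigchi}
\sigma=\frac{F\,\Pi}{2a^3(F^2+\kappa^2)},\qquad
\chi=\frac{\kappa\,\Pi}{2a^3(F^2+\kappa^2)} .
\end{equation}
The reduced Lagrangian is therefore (\ref{L}) with
\begin{equation}
\label{W}
W=\frac{F^2}{F^2+\kappa^2}=\frac{y^2}{y^2+\epsilon^2f^2}.
\end{equation}
This is an even function of $y/\epsilon$, nondecreasing in $|y|$, equal to $1$
for $|y|\ge\epsilon$, and $O(y^2/\epsilon^2)$ near zero. Since $\rho=yv^2$, the
function $\cU$ and the equations (\ref{eom}) are now smooth at $y=0$ for $v>0$.

\section{The dynamics}
\label{sec4}

Smoothness of the equations at $y=0$ is not enough, because a solution might
still reach $v=0$ inside the layer. We show that this does not happen, however
large the shear is.

\begin{theorem}
\label{th1}
There are positive constants $\epsilon_0$, $\delta_0$ and $C$, depending only on
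$F$ and $V$, with the following property. Let $\epsilon\le\epsilon_0$, and let a
Bianchi I solution of (\ref{act1}) arrive at $|y|=\epsilon$ with $|y|$ and $|\rho|$
decreasing and with
$$
\delta\equiv\epsilon/\dot y^2\le\delta_0 .
$$
Then it crosses $F=0$ and reaches the opposite edge of the layer $|y|\le\epsilon$
in finite proper time, with $g_{ab}$, $\phi$ and $\chi_{ab}$ smooth throughout.
The momentum $\Pi$ is unchanged, and the exit values of $\ln v$, $\beta$ and
$\ln|J|$ differ from the entry values by at most $C\delta$.
\end{theorem}

\begin{proof}
Put $\mu=v^6$, $G=c/J$ and $Q=J^2-b(1-W)$. The constraint gives
$Q=c^2-b-\frac43y\mu\cV$, and (\ref{ysys}) yields
\begin{equation}
\label{Q}
\frac{dQ}{dy}=\frac43\mu(2\cV-y\cV_y),\qquad
\frac{d\ln\mu}{dy}=\frac{3(G-1)}y,\qquad
G^2=\frac{Q+b+\frac43y\mu\cV}{Q+b(1-W)} .
\end{equation}
Rescale the spatial coordinates so that $\mu=1$ at the entry. There $G>0$, and
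$Q_{\rm in}=J^2=(y/F)\dot y^2$, so $\epsilon/Q_{\rm in}\le2\delta$. No constant $C$
below depends on $b$.

We first follow the solution up to $y=0$. As long as $\mu\le2$, we have
$|Q-Q_{\rm in}|\le C\epsilon$, and so $J^2\ge Q\ge Q_{\rm in}/2$ if $\delta_0$ is
small. Since $bW\ge0$, the last equation in (\ref{Q}) gives
$G\ge1-C|y|/Q_{\rm in}>0$. The second one then gives $\mu\le e^{C\delta}<2$, so
the bound on $\mu$ is never saturated. For the given $b$ and $\epsilon$, the
functions $W/y$ and $(G-1)/y$ are bounded. Hence the solution reaches $y=0$ with
$\mu>0$.

Let a star denote the solution with $\cV=0$ that has the same $\Pi$, and the same
$Q$, $\mu$, $\beta$ and sign of $J$ at $y=0$. For it, $Q_*$ is constant and
\begin{equation}
J_*^2=Q_*+b(1-W),\qquad G_*^2=\frac{Q_*+b}{J_*^2}\ge1 .
\end{equation}
Thus $J_*$, $G_*$, $\mu_*$ and $\beta_*$ are even in $y$, and $\mu_*$ is
nondecreasing in $|y|$.

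Suppose that the true solution exists on $|y|\le r\le\epsilon$ and satisfies
$\mu_*/2\le\mu\le2\mu_*$ there. This holds for small $r$. Since $\mu\le2$ on the
incoming side and $\mu_*$ is even, $\mu_*\le4$ on the whole interval. By the
monotonicity of $\mu_*$ we have $|Q-Q_*|\le C|y|\mu_*$. Therefore
\begin{equation}
|J/J_*-1|+|G/G_*-1|\le C|y|\mu_*/Q_*\le C\delta .
\end{equation}
Using also $|\Pi/J_*|\le\sqrt6\,G_*$, we obtain
\begin{equation}
\left|\frac d{dy}\ln\frac\mu{\mu_*}\right|+\left|\frac d{dy}(\beta-\beta_*)\right|
\le\frac{CG_*\mu_*}{Q_*}.
\end{equation}
The factor $G_*$ is large when the shear is large, but it can be integrated
away. By (\ref{Q}),
\begin{equation}
\int_0^rG_*\mu_*\,dy=\int_0^r\Big(\mu_*+\frac y3\frac{d\mu_*}{dy}\Big)dy
\le r\mu_*(r)\le4\epsilon .
\end{equation}
Hence $|\ln(\mu/\mu_*)|+|\beta-\beta_*|\le C\delta$. For small $\delta_0$ this
improves the assumed bounds, and by continuity we can take $r=\epsilon$. The
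comparison between entry and exit follows from the evenness of the starred
solution.

Finally, throughout the layer $\mu\le8$ and
$\dot\phi^2\ge J^2/C\mu\ge\epsilon/C\delta>2\epsilon$, which justifies $\theta=1$.
The function $dt/dy=av^2/J$ is smooth and nonzero, and $\chi$ is smooth by
(\ref{sigchi}).
\end{proof}

Take now any anisotropic Bianchi I solution of (\ref{act}) that reaches $\phi_0$
in finite time. It solves (\ref{act1}) for $|y|\ge\epsilon$. By the Lemma,
$c/J\to1/s>0$, $v$ is bounded and $J$ has a nonzero limit. So $|y|$ and $|\rho|$
decrease near the singularity, and $\delta=O(\epsilon)$. Theorem \ref{th1}
applies for all small $\epsilon$. {\em Every such singularity is therefore removed
by the counterterm.}

\section{The thin layer limit}
\label{sec5}

We now let $\epsilon\to0$ and allow spatial curvature. As is usual for
Kasner-like singularities \cite{AR}, we subtract the solution without potential
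and curvature. For $b<c^2$, define
\begin{equation}
j=c\sqrt{1-\frac{bW}{c^2}},\qquad
L_\epsilon=\int_1^{|y|}\Big(\frac cj-1\Big)\frac{dy'}{y'},\qquad
M_\epsilon=\int_1^{|y|}\frac{W\Pi}{2j}\frac{dy'}{y'},
\end{equation}
where $c$ and $\Pi$ are held fixed in the integrals, and set
\begin{equation}
Z=(c,\ \Pi,\ \ln v^2-L_\epsilon,\ \beta-M_\epsilon).
\end{equation}
The value $\epsilon=0$ stands for the original theory, $W=1$. For $\epsilon>0$,
the functions $L_\epsilon$ and $M_\epsilon$ are smooth and even in $y$. For
$|y|\ge\epsilon$ they equal
\begin{equation}
L_0=\Big(\frac1s-1\Big)\ln|y|,\qquad M_0=\frac{\Pi}{2sc}\ln|y|,\qquad
s=\sqrt{1-b/c^2}.
\end{equation}
The numbers $p_i=\frac13(1+\Pi_i/c)$ are the Kasner exponents of the metric
$|F|g_{ab}$. We call a value of $Z$ {\em admissible} if $b<c^2$ and $p_i>0$ for
each $i$ with $\nu_i\neq0$. These conditions are open, and we consider solutions
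with $J/c>0$. By the Lemma, $Z$ tends to an admissible value along every Bianchi I
solution considered there.

\begin{theorem}
\label{th2}
Let $Z_0$ be admissible. There are $y_1>0$ and $\gamma>0$ such that the following
statements hold for all small $\epsilon$.
\begin{enumerate}
\item[(i)] On each of the intervals $-y_1\le y<0$ and $0<y\le y_1$, the theory
(\ref{act}) has exactly one solution of the form (\ref{metric}) with $Z\to Z_0$
as $y\to0$. Denote this pair of solutions by $Z^0(y)$.
\item[(ii)] The solution $Z^\epsilon$ of (\ref{act1}) that coincides with $Z^0$ on
one side, for $|y|\ge\epsilon$, is smooth on $|y|\le y_1$, and
$|Z^\epsilon-Z^0|\le C\epsilon^\gamma$ there.
\item[(iii)] The initial values at $y=y_1$, or at $y=-y_1$, in a neighborhood of
that of $Z^0$ independent of $\epsilon$, all give smooth solutions of
(\ref{act1}) on $|y|\le y_1$. The distance in $Z$ between two of them is at most
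twice its initial value.
\end{enumerate}
\end{theorem}

\begin{proof}
The constraint reads $J^2=j^2+y\cE$, with $\cE=\frac23yv^4\cR-\frac43v^6\cV$. The
equations for $c$ and $\Pi$ are those in (\ref{ysys}), and the other two become
\begin{equation}
\label{Zeq}
\begin{aligned}
\frac d{dy}(\ln v^2-L_\epsilon)&=-\frac{c\,\cE}{Jj(J+j)}
-\frac{\partial L_\epsilon}{\partial(c,\Pi)}\cdot\frac{d(c,\Pi)}{dy},\\
\frac d{dy}(\beta-M_\epsilon)&=-\frac{W\Pi\,\cE}{2Jj(J+j)}
-\frac{\partial M_\epsilon}{\partial(c,\Pi)}\cdot\frac{d(c,\Pi)}{dy}.
\end{aligned}
\end{equation}
Write the whole system as $dZ/dy=\cF_\epsilon(y,Z)$. The function $\cF_\epsilon$
is smooth for $\epsilon>0$, and equals $\cF_0$ for $|y|\ge\epsilon$.

Let $K$ be a closed ball of admissible values centered at $Z_0$. Choose
$\gamma'\in(0,1]$ such that $\gamma'\le6p_i/s$ on $K$ whenever $\nu_i\neq0$. Put
$r=\max(|y|,\epsilon)$. Since $W$ is a function of $y/\epsilon$ that vanishes
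quadratically at zero, on $K$ we have
\begin{equation}
L_\epsilon=\Big(\frac1s-1\Big)\ln r+O(1),\qquad
M_\epsilon=\frac\Pi{2sc}\ln r+O(1).
\end{equation}
Their first and second derivatives in $(c,\Pi)$ are $O(1+|\ln r|)$. As $s\le1$,
this gives $v\le C$ and, for $\nu_i\neq0$,
\begin{equation}
|y|v^4e^{4\beta_i}\le C|y|\,r^{6p_i/s-2}\le C|y|^{\gamma'-1}.
\end{equation}
The function $\cR$ and its first two derivatives are bounded by
$C\sum\nu_i^2e^{4\beta_i}$. Thus $|y\cE|\le C|y|^{\gamma'}$, while $|j|\ge s|c|$,
so $J$ stays away from zero for small $|y|$. Each derivative with respect to $Z$
costs at most one logarithm. For any fixed $\gamma\in(0,\gamma')$ we conclude that
\begin{equation}
\label{int}
|\cF_\epsilon|+|\partial_Z\cF_\epsilon|\le C|y|^{\gamma-1}
\end{equation}
on $K$, uniformly for small $\epsilon\ge0$.

Choose $y_1$ such that the integral of the right-hand side over $|y|\le y_1$ is
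less than $1/2$ and less than a quarter of the radius of $K$. The equation
$Z=Z_0+\int_0^y\cF_0\,dy'$ is then a contraction, which proves (i). Solutions that
start within half the radius of $K$ from $Z_0$ remain in $K$ on the whole
interval. Gronwall's inequality gives (iii), as $e^{1/2}<2$. It also gives (ii),
because $\cF_\epsilon-\cF_0$ is supported in $|y|\le\epsilon$ and has integral
$O(\epsilon^\gamma)$. Lastly, $|\dot y|=|J|/av^2$ is bounded below uniformly, so
$\theta=1$ for small $\epsilon$.
\end{proof}

In the limit, the two singular branches have the same Kasner data $Z_0$, and this
rule does not depend on the profile $f$. For the conformal coupling, with
$\cV=\cR=0$, it gives $\rho=c\tau$, and makes $\ln|y|$ and $\beta$ the same affine
functions of $\ln|\tau|$ on both sides. This is the continuation of \cite{BCST} in
the absence of radiation.

A flat or closed isotropic solution that crosses $F=0$ with $\dot\phi\neq0$ has
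$\Pi=0$ and $p_i=1/3$, so it is admissible. By (iii), small homogeneous
perturbations of it are amplified during the crossing by a factor bounded
independently of $\epsilon$. This applies in particular to the crossings of the
model \cite{PRD}.

\section{The perturbations}
\label{sec6}

Consider a flat isotropic solution that crosses $F=0$ with $\dot\phi\neq0$. By
time reversal we may assume $\dot y>0$. For small $\epsilon$ we have $\theta=1$
near the crossing. We use the gauge $\delta\phi=0$, with lapse $1+\Phi$, scalar
shift $N_i=\partial_iB$, and spatial metric $a^2e^{2\zeta}(e^h)_{ij}$, where
$h_{ij}$ is transverse and traceless. For a mode of wave number $k>0$, put
$q=k^2/a^2$ and $\psi=-qB$.

For the action (\ref{act}), the quadratic Lagrangians are those of \cite{KYY}
with $G_4=F$. They are the expressions below with $\chi=\lambda=0$. The
counterterm is already quadratic, and its addition gives
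\begin{align}
L_T/a^3={}&\tfrac14F(\dot h^2-qh^2)+\kappa\chi\dot h-F\chi^2,\\
L_S/a^3={}&-6F\dot\zeta^2+2Fq\zeta^2+\Sigma\Phi^2+2\Theta\Phi(3\dot\zeta-\psi)
+4F\dot\zeta\psi+4Fq\Phi\zeta\nonumber\\
&+\tfrac23(2\kappa\chi\psi-F\chi^2).
\end{align}
Here $\chi$ is the corresponding amplitude of $\chi_{ab}$, $H=\dot a/a$, and
\begin{equation}
\Theta=2FH+\dot F,\qquad\Sigma=\dot\phi^2-6FH^2-6H\dot F+2\lambda Fq .
\end{equation}
For the vector modes the Lagrangian is (\ref{mix}), with $\sigma$ proportional to
the transverse shift. It has no time derivatives and is nondegenerate, so these
modes vanish.

For the tensor modes, the momentum $\pi=a^3(F\dot h/2+\kappa\chi)$ and the
equation $\kappa\dot h=2F\chi$ give
\begin{equation}
\label{tens}
\dot h=\frac{2W}{a^3F}\,\pi,\qquad\dot\pi=-\frac12a^3Fq\,h .
\end{equation}
For the scalar mode, the momentum is $\pi=a^3[6\Theta\Phi-4F(3\dot\zeta-\psi)]$.
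The equations for $\chi$, $\psi$ and $\Phi$ are equivalent to
\begin{equation}
\kappa\psi=F\chi,\qquad\pi=4a^3(F\psi+\kappa\chi),\qquad
\Sigma\Phi+\Theta(3\dot\zeta-\psi)+2Fq\zeta=0 ,
\end{equation}
and the equation for $\zeta$ is $\dot\pi=4a^3Fq(\zeta+\Phi)$. Define
\begin{equation}
D=2F_1\dot\phi^2,\qquad z^2=4F^2q/D,\qquad\vartheta=3\Theta^2/D=1+O(y).
\end{equation}
Then $2F\Sigma+3\Theta^2=D(1+\lambda z^2)>0$, and we can solve for $\psi$, $\chi$,
$\Phi$ and $\dot\zeta$ without dividing by $F$. In particular,
\begin{equation}
\psi=\frac{F\pi}{4a^3(F^2+\kappa^2)},\qquad
\Phi=\frac{\Theta\pi/2a^3-4F^2q\zeta}{D(1+\lambda z^2)} .
\end{equation}
The resulting system is
\begin{equation}
\label{scal}
\begin{aligned}
\dot\zeta&=\frac1{12a^3F}\Big(W-1+\frac\vartheta{1+\lambda z^2}\Big)\pi
-\frac\Theta{2F}\frac{z^2}{1+\lambda z^2}\,\zeta,\\
\dot\pi&=\frac\Theta{2F}\frac{z^2}{1+\lambda z^2}\,\pi
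+\frac{a^3Dz^2}F\Big(1-\frac{z^2}{1+\lambda z^2}\Big)\zeta .
\end{aligned}
\end{equation}
The coefficients of (\ref{tens}) and (\ref{scal}) are smooth at $F=0$. We can now
see the purpose of $\lambda$. Without it, the matrix in (\ref{scal}) would have
eigenvalues whose square is asymptotic to $D(1-W)z^4/12F^2$ for large $k$, and
short waves would grow at a rate proportional to $k^2$.

\begin{theorem}
\label{th3}
There are constants $y_1$, $C$ and $m$ such that, for all small $\epsilon$ and all
$k>0$, the transfer matrices $T_\epsilon(k)$ of (\ref{tens}) and (\ref{scal})
from $y=-y_1$ to $y=y_1$ satisfy
$$
\|T_\epsilon(k)\|\le C(1+k)^m .
$$
For each $k$ they converge as $\epsilon\to0$. For fixed $\epsilon$, the same bound
holds between any two times in the interval, with $C$ depending on $\epsilon$.
\end{theorem}

\begin{proof}
Choose $y_1\le1$ such that $\dot y$, $\Theta$, $D$ and
\begin{equation}
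P=\frac2{aF}\frac d{dt}\Big(\frac{aF^2}\Theta\Big)-1=3+O(y)
\end{equation}
are positive on $|y|\le y_1$, and take $2\epsilon\le y_1$. Then $z$ is comparable
to $k|y|$. We divide the interval at $|y|=y_k\equiv y_1/(1+k)$.

{\em The region $|y|\le y_k$.} Here (\ref{scal}) has the form
\begin{equation}
\frac{d\zeta}{dy}=\eta\frac Wy\,\pi+O(1+k^2|y|)(|\zeta|+|\pi|),\qquad
\frac{d\pi}{dy}=O(k^2|y|)(|\zeta|+|\pi|),
\end{equation}
with a constant $\eta$, uniformly in $\epsilon$ and $k$. So does (\ref{tens}),
with $h$ in place of $\zeta$. Set
\begin{equation}
\hat\zeta=\zeta-\eta\Lambda\pi,\qquad\Lambda=\int_{y_k}^{|y|}W\frac{dy'}{y'} .
\end{equation}
Then $|\Lambda|\le\ln(y_k/|y|)$, and $\hat\zeta=\zeta$ at both ends of the region.
The matrix of the system for $(\hat\zeta,\pi)$ is bounded by
\begin{equation}
C(1+k^2|y|)\left(1+\ln\frac{y_k}{|y|}\right)^2 ,
\end{equation}
whose integral is at most $C(y_k+k^2y_k^2)\le C$. The transfer across this region
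is therefore uniformly bounded.

For fixed $k$ and $y\neq0$, this matrix converges as $\epsilon\to0$. By dominated
convergence, so does the transfer matrix. Outside the region the equations do not
depend on $\epsilon$ once $2\epsilon<y_k$, so $T_\epsilon(k)$ converges. For fixed
$\epsilon$, $\Lambda$ is bounded uniformly in $k$, which controls $\zeta$ at the
intermediate times.

{\em The regions $y_k\le|y|\le y_1$.} For $k\le1$ the coefficients are uniformly
bounded there, so let $k\ge1$. Then $C^{-1}\le z\le Ck$. Let $\Var$ denote the
total variation on one of the two regions, or on a subinterval. The variations of
$\ln|y|$, $\ln|F|$ and $\ln z$ are at most $C\ln(1+k)$. If $w$ is monotone with
$0\le w\le2$, then also
\begin{equation}
\label{var}
\Var\ln(w+z^{-2})\le\Var\ln z^2+\int\frac{|dw|}{w+(Ck)^{-2}}\le C\ln(1+k).
\end{equation}
We shall use the following fact. If $\dot\zeta=\cA\pi$ and $\dot\pi=-\cB\zeta$
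with $\cA\cB>0$, then $|\cA|\pi^2+|\cB|\zeta^2$ changes by a factor of at most
$\exp(\Var\ln|\cA|+\Var\ln|\cB|)$.

The tensor system (\ref{tens}) is of this form. The function $W$ is monotone on
each side, and $W\ge y^2/(y^2+\epsilon^2)\ge1/2(1+k)^2$. Hence its energy changes
by at most a power of $1+k$.

For the scalar mode with $|y|\ge\epsilon$ we have $W=1$. The variable
$\tilde\pi=\pi-8a^3F^2q\zeta/\Theta$ brings (\ref{scal}) to the form
\begin{equation}
\dot\zeta=\frac{\Theta^2}{4a^3FD(1+\lambda z^2)}\,\tilde\pi,\qquad
\dot{\tilde\pi}=-4aFPk^2\zeta .
\end{equation}
The same fact applies, together with (\ref{var}) for $w=\lambda$.

For the scalar mode with $|y|\le\epsilon$ we have $\lambda=2$. Put
\begin{equation}
\cA=\frac{1-W+z^{-2}}{12a^3},\qquad\cB=a^3Dz^2\,\frac{1+z^2}{1+2z^2}.
\end{equation}
Both are positive, $\cA\cB\ge C^{-1}$ and $\cB\le Cz^2$. The system (\ref{scal})
reads
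\begin{equation}
\dot\zeta=-\frac\cA F\pi+O(|y|^{-1})\big(z^{-2}|\pi|+|\zeta|\big),\qquad
\dot\pi=\frac\cB F\zeta+O(|y|^{-1})|\pi| .
\end{equation}
The leading terms cancel in the derivative of $E=\cA\pi^2+\cB\zeta^2$. The
remaining mixed term is bounded by $C|y|^{-1}|\zeta\pi|\le C|y|^{-1}E$. Therefore
\begin{equation}
\Var\ln E\le\Var\ln\cA+\Var\ln\cB+C\Var\ln|y|\le C\ln(1+k),
\end{equation}
by (\ref{var}) with $w=1-W$.

On $y_k\le|y|\le y_1$, each of these energies is comparable to $\zeta^2+\pi^2$ (or
to $h^2+\pi^2$) up to fixed powers of $1+k$. Multiplying the bounds for the at
most five subintervals completes the proof.
\end{proof}

The variables $\Phi$, $\psi$ and $\chi$ are linear in the canonical pairs, with
smooth coefficients of polynomial growth in $k$. On a spatial torus, smooth linear
perturbations therefore remain smooth through $F=0$, with the loss of at most a
fixed number of derivatives. After the crossing they converge in $C^\infty$ as
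$\epsilon\to0$.

\section{Conclusion}

The counterterm (\ref{act1}) removes the anisotropic singularity at $F=0$ and
keeps all isotropic solutions, which was the aim of \cite{GS}. It does so for
arbitrary shear, without higher time derivatives in the slicing by $\phi$, and
without changing the theory away from $F=0$. The continued solutions have a limit
when the layer shrinks. The isotropic crossing is stable against nonlinear
homogeneous and linear inhomogeneous perturbations, uniformly in that limit.

These results are classical, and they concern the neighborhood of $F=0$. The
curvature of the anisotropic solutions is finite for each $\epsilon$, but it is
not bounded uniformly as $\epsilon\to0$. Gravitons have negative energy for $F<0$,
as they do in (\ref{act}). Inside $|y|<\epsilon$, very short scalar waves have an
energy of sign opposite to that of $F$. Unlike the Weyl term, the counterterm has
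not been derived from a quantum theory. Such a derivation, and the nonlinear
Cauchy problem without symmetry, remain open.

\begin{thebibliography}{99}

\bibitem{PRD} E. Gunzig, A. Saa, L. Brenig, V. Faraoni, T.M. Rocha Filho, and
A. Figueiredo, Phys. Rev. {\bf D63}, 067301 (2001).

\bibitem{Starobinsky} A.A. Starobinsky, Sov. Astron. Lett. {\bf 7}, 36 (1981).

\bibitem{Futamase} T. Futamase, T. Rothman, and R. Matzner, Phys. Rev. {\bf D39},
405 (1989).

\bibitem{PRD2} L.R. Abramo, L. Brenig, E. Gunzig, and A. Saa, Phys. Rev.
{\bf D67}, 027301 (2003).

\bibitem{Figueiro} M.F. Figueir\'o and A. Saa, {\em Anisotropic singularities in
modified gravity models}, arXiv:0906.2588.

\bibitem{GS} E. Gunzig and A. Saa, {\em Conformal quantum effects and the
anisotropic singularities of scalar-tensor theories of gravity},
arXiv:gr-qc/0406069.

\bibitem{Stelle} K.S. Stelle, Gen. Rel. Grav. {\bf 9}, 353 (1978).

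\bibitem{BCST} I. Bars, S.-H. Chen, P.J. Steinhardt, and N. Turok, Phys. Lett.
{\bf B715}, 278 (2012), arXiv:1112.2470.

\bibitem{Kam} A.Yu. Kamenshchik, E.O. Pozdeeva, S.Yu. Vernov, A. Tronconi, and
G. Venturi, {\em Bianchi-I cosmological model and crossing singularities},
arXiv:1702.02314.

\bibitem{CCK} J.J.M. Carrasco, W. Chemissany, and R. Kallosh, {\em Journeys
through antigravity?}, arXiv:1311.3671.

\bibitem{LLV} B. Le Floch, P.G. LeFloch, and G. Veneziano, {\em Universal
scattering laws for quiescent bouncing cosmology}, arXiv:2006.08620.

\bibitem{FT} M.E. Fels and C.G. Torre, Class. Quantum Grav. {\bf 19}, 641 (2002).

\bibitem{BPS} D. Blas, O. Pujol\`as, and S. Sibiryakov, Phys. Rev. Lett.
{\bf 104}, 181302 (2010).

\bibitem{Gao} X. Gao, Phys. Rev. {\bf D90}, 081501 (2014).

\bibitem{SYTQ} Y. Sakakihara, D. Yoshida, K. Takahashi, and J. Quintin,
{\em Theories with limited extrinsic curvature and a nonsingular anisotropic
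universe}, arXiv:2005.10844.

\bibitem{AR} L. Andersson and A.D. Rendall, Commun. Math. Phys. {\bf 218}, 479
(2001).

\bibitem{KYY} T. Kobayashi, M. Yamaguchi, and J. Yokoyama, Prog. Theor. Phys.
{\bf 126}, 511 (2011).

\end{thebibliography}
\end{document}
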